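\documentclass[11pt]{article}

\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\core}{{\normalfont\textsc{Core}}\xspace}
\newcommand{\adv}{{\normalfont\textsc{Advantage}}\xspace}
\newcommand{\main}{{\normalfont\textsc{Main Protocol}}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newenvironment{protocol}[1]
{\par\bigskip\noindent\begin{minipage}{\textwidth}\hrule\smallskip
 \noindent #1\par\smallskip\hrule\smallskip
 \begin{enumerate}[leftmargin=2em,itemsep=2pt,topsep=2pt]}
{\end{enumerate}\smallskip\hrule\end{minipage}\par\bigskip}

\title{A Simpler Envy-Free Cake Cutting Protocol for Four Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

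\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of dividing an entire cake among four agents so that
nobody prefers another agent's share to her own. Amanatidis, Christodoulou,
Fearnley, Markakis, Psomas and Vakaliou proved that $61$ cut queries and $110$
evaluation queries suffice. We give a short, self-contained proof of their
theorem, through a protocol that needs at most $41$ cut queries and $109$
evaluation queries. The protocol runs one subroutine twice and ends with
cut-and-choose. It never redistributes allocated cake, does not call a
three-agent protocol, and needs no assumption about ties.
\end{abstract}

\section{Introduction}

In cake cutting, agents with different tastes share the interval $[0,1]$. An
allocation is envy-free if each of them considers her own share, a finite union
of intervals, to be a best one. A protocol must find such an allocation of the
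whole cake by querying the agents, and its cost is the number of queries.

Two agents can use cut-and-choose, and three can use the Selfridge--Conway
protocol (see~\cite{BT96}). Brams and Taylor~\cite{BT95} handled any number of
agents, but with a cost that depends on the valuations. Bounded protocols were
first found by Aziz and Mackenzie, for four agents~\cite{AM16a} and then in
general~\cite{AM16b}. Their four-agent protocol makes up to $584$ queries.
Amanatidis et al.~\cite{ACF18} brought this down to $171$, of which $61$ are cut
queries and $110$ are evaluation queries.

The proof in~\cite{ACF18} is still intricate. Much of it analyzes a three-way
competition for pieces, and a correction step that later moves those pieces
between agents while controlling everybody's loss.
\medskip

\noindent\emph{Contribution:}
We prove the theorem of~\cite{ACF18} without either ingredient, and with the
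smaller bounds of $41$ cut queries and $109$ evaluation queries. The argument
consists of a trimming rule with three short cases, a comparison of two numbers,
and a reduction in which one agent is replaced by a copy of another. It uses no
outside results.
\medskip

\noindent\emph{Further related work:}
Segal-Halevi, Hassidim and Aumann~\cite{SHA16} study protocols that may discard
cake. They also use their four-agent protocol to give a simpler presentation
of~\cite{AM16a}, at no lower cost. For $n$ agents,
Procaccia~\cite{Pro09} proved a lower bound of $\Omega(n^2)$, and the upper bound
has recently fallen to $n^{O(1)}2^n$~\cite{YB26}, to a polynomial in
expectation~\cite{MS26}, and to $O(n^7\log n)$~\cite{Azi26}.
Psomas~\cite{Pso26} gave an elementary protocol for $n$ agents, built on a search
over permutations and a procedure that repairs small amounts of envy. Its stated
bound exceeds $10^{13}$ at $n=4$. These works address the dependence on $n$, and
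we know of no earlier bound below $171$ for four agents.

\subsubsection*{An Overview of the Algorithm}

An agent \emph{dominates} another if she would not envy her even after the other
received all the unallocated cake. Our subroutine \adv lets a designated agent,
the cutter, dominate two others. It works in rounds. In each round three agents
prepare four pieces, the fourth agent takes whichever piece she likes, and each
of the first three still gets a favorite. The first round yields a domination
over one agent. That agent chooses in the next two rounds. In one of them she
passes over the piece that the cutter values least, and she makes up for this in
the other. The piece goes to somebody else, which yields the second domination.
\medskip

\noindent\emph{Phase One.} We run \adv so that agent $1$ dominates two agents,
say $3$ and $4$.
\medskip

\noindent\emph{Phase Two.} Agent $1$ now only has to avoid envying agent $2$. We
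replace her by a copy of agent $2$ and run \adv again, so that agent $2$ also
dominates $3$ and $4$. Agent $1$ then picks between the shares of agent $2$ and
the copy.
\medskip

\noindent\emph{Phase Three.} Agents $3$ and $4$ split what remains.

\subsubsection*{Similarities and Differences with Earlier Algorithms}

Several ideas are borrowed. Domination is the irrevocable advantage
of~\cite{BT95}. Obtaining it through repeated rounds with one cutter
(Lemma~\ref{lem:dom}), and altering the round in which an agent has least to
lose, are due to Aziz and Mackenzie~\cite{AM16a}. From~\cite{ACF18} we take the
goal of two agents dominating the other two, the terms \emph{insignificant piece}
and \emph{gain}, and the practice of tracking all values on the residue. Our
\core protocol is a variant of the four-agent protocol of~\cite{SHA16}, where
agents equalize their best pieces to prepare for an agent with unknown
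preferences. That protocol has a computer-generated correctness proof, whereas we
check ours directly. Existence results with one unknown agent go back to
Woodall~\cite{Woo80}.

The simplification over~\cite{ACF18} has two sources. First, the agent who is
already dominated becomes the chooser. She is then the only one who can lose
anything, so two candidate rounds replace four and no correction protocol is
needed. Second, the copy turns Phase Two into a repetition of Phase One, so it
needs no separate trimming rules or analysis of existing dominations.

\section{Preliminaries}\label{sec:prelims}

The agents are $1,2,3,4$, and a \emph{piece} is a possibly empty finite union of
subintervals of $[0,1]$. Agent $i$ has a nonnegative, additive valuation $v_i$ on
pieces, with $v_i([0,1])=1$. Valuations are divisible: for every interval $[x,y]$
and every $\lambda\in[0,1]$, some $z\in[x,y]$ satisfies
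$v_i([x,z])=\lambda v_i([x,y])$. Points therefore have no value, and we disregard
shared endpoints.

An \emph{allocation} of a piece $R$ gives the agents disjoint pieces
$X_i\subseteq R$. The rest of $R$ is its \emph{residue}, and the allocation is
\emph{complete} if the residue is empty.

\begin{definition}[Envy-freeness and Domination]
An allocation with residue $R'$ is \emph{envy-free} if $v_i(X_i)\ge v_i(X_j)$ for
all $i,j$. Agent $i$ \emph{dominates} agent $j\ne i$ if
$v_i(X_i)\ge v_i(X_j)+v_i(R')$.
\end{definition}

In an envy-free allocation, an agent who values the residue at $0$ dominates
everyone else.

\subsubsection*{The Robertson--Webb Model}

Valuations are accessed through two queries~\cite{RW98}.
\begin{itemize}[itemsep=0pt]
\item A \emph{cut query} $(i,x,\alpha)$, with $0\le\alpha\le v_i([x,1])$, returns
the least $y\ge x$ with $v_i([x,y])=\alpha$.
\item An \emph{evaluation query} $(i,x,y)$ returns $v_i([x,y])$.
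\end{itemize}

\subsubsection*{Conventions on Ties, Marks, and Known Values}

A \emph{favorite} of an agent is any piece of maximum value to her among the four
currently on the table, so she may have several. Unless a rule is given, ties
are broken arbitrarily.

Agent $i$ \emph{marks} a piece $P$ at value $\alpha\le v_i(P)$ by naming a point
such that the part of $P$ to its left is worth $\alpha$ to her. \emph{Trimming}
$P$ at the mark keeps that left part and sends the rest to the residue. If
$\alpha=v_i(P)$, the mark is the right end of $P$, and no query or cut is made.

Our pieces need not be intervals, but all our counts refer to queries on single
intervals. The cuts made so far divide the cake into intervals, called
\emph{cells}, and every piece is a union of cells. We keep each agent's value for
each cell known. This holds at the start, and it has the following costs.
\begin{itemize}[itemsep=0pt]
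\item \emph{Placing a mark costs at most one cut query.} The known values tell us
in which cell the mark falls, and we query from the left end of that cell.
\item \emph{Actually cutting at a mark costs at most three evaluation queries.}
The marking agent's values for the two new cells are known. Each of the other
three agents evaluates one of them, and subtraction gives the other.
\end{itemize}
Comparing the positions of marks, or the values of pieces, is then free.

\section{The Algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:main}
The \main finds a complete envy-free allocation of the cake among four agents,
using at most $41$ cut queries and $109$ evaluation queries.
\end{theorem}

The protocol calls \adv twice, each time with four \emph{participants}. In the
second call, agent $1$ is replaced by a \emph{copy} $2'$ of agent $2$, that is, a
fictitious participant with valuation $v_2$. The copy's values are known whenever
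those of agent $2$ are. Agent $1$ continues to evaluate new cells while she sits
out, and these queries are included in all counts. We need the following
guarantee, which is proved in Section~\ref{sec:adv}.

\begin{theorem}\label{thm:adv}
For any piece and any participant $c$, called the cutter, \adv returns an
envy-free allocation of that piece in which $c$ dominates two other participants.
It uses at most $28$ cut and $72$ evaluation queries. If one participant is a
copy of $c$, it uses at most $12$ cut and $36$ evaluation queries.
\end{theorem}

\begin{protocol}{\main}
\item \textbf{Phase One.} Run \adv on $[0,1]$ for $1,2,3,4$ with cutter $1$,
obtaining an allocation $(X_i)$ with residue $R$. Rename the other agents so that
$1$ dominates $3$ and $4$.
\item \textbf{Phase Two.} Run \adv on $R$ for $2,2',3,4$ with cutter $2$, leaving
a residue $R'$. Of the two shares produced for $2$ and $2'$, agent $1$ takes the
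one she prefers and agent $2$ takes the other. Call the resulting allocation
$(Y_i)$.
\item \textbf{Phase Three.} Agent $3$ cuts $R'$ into two pieces that she values
equally. Agent $4$ takes the one she prefers, and agent $3$ takes the other.
\end{protocol}

\subsection{Proof of Correctness of the Main Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The whole cake is allocated. We check each agent for envy.

\emph{Agents $3$ and $4$} envy no share in any of the three phases. This is
unaffected by the way agents $1$ and $2$ assign their two shares in Phase Two.

\emph{Agent $1$} does not envy $3$ or $4$, because she dominates them after Phase
One and everything they receive later lies in $R$. She does not envy agent $2$,
because $v_1(X_1)\ge v_1(X_2)$ and, by her own choice, $v_1(Y_1)\ge v_1(Y_2)$.

\emph{Agent $2$} envies nobody in Phase One. In the allocation returned by \adv
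in Phase Two, neither $2$ nor $2'$ envies the other, so $v_2(Y_1)=v_2(Y_2)$.
There, agent $2$ dominates two of $2',3,4$. If one of these two is $2'$, then
$v_2(R')=0$ and she dominates everyone. In either case
\[
v_2(Y_2)\ \ge\ v_2(Y_j)+v_2(R')\qquad\text{for } j=3,4 .
\]
So she envies nobody over Phases Two and Three taken together.

Phase Three needs one cut query to agent $3$ and one evaluation query to agent
$4$. By Theorem~\ref{thm:adv}, the totals are at most $28+12+1=41$ cut queries
and $72+36+1=109$ evaluation queries.
\end{proof}

\section{The \core Protocol}\label{sec:core}

\core prepares four pieces for one round of \adv. It involves the cutter and two
participants called the \emph{trimmers}. The fourth participant, the
\emph{chooser}, has no influence on the pieces.

\begin{protocol}{\core$(R)$}
\item The cutter cuts $R$ into four pieces that she values equally. Each trimmer
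ranks them from first (best) to fourth.
\item\label{step:cases} The applicable case below names the trimmers $B$ and $C$,
and two of the pieces $p$ and $q$.
\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=2pt]
\item \emph{The first piece of one trimmer, $C$, is not among the top two of the
other, $B$.} Then $B$ trims her first piece, $q$, to the value of her second. Let
$p$ be the first piece of $C$.
\item \emph{The trimmers have the same first piece, $q$, but different second
pieces.} Each marks $q$ at the value of her second piece. The one with the
leftmost mark is $B$, and $q$ is trimmed at her mark. Let $p$ be the second piece
of $C$.
\item \emph{The trimmers have the same top two pieces, in either order.} Fix one
of these pieces, and let each trimmer mark it at the value of her third piece.
The one with the rightmost mark is $B$. She trims this piece at her mark, and
trims the other top piece to the same value. Of these two pieces, let $p$ be the
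one that $C$ now prefers, and $q$ the other.
\end{enumerate}
\item\label{step:last} $C$ trims $p$ to her value for the best of the other three
pieces.
\end{protocol}

The cases are exhaustive. If (c) fails, the two top pairs share at most one
piece. If (a) fails too, both first pieces belong to both pairs, so they coincide
and we are in case~(b).

We add one tie-breaking rule. A trimmer who is a copy of the cutter values all
four pieces equally. She ranks them in the reverse of the other trimmer's order,
and plays $C$ in case~(a).

\begin{theorem}\label{thm:core}
\core trims no piece other than $p$ and $q$. Whichever piece the chooser then
takes, the rest can be handed out so that each trimmer gets a favorite and the
cutter gets neither $p$ nor $q$. \core uses at most $7$ cut and $18$ evaluation
queries. If a trimmer is a copy of the cutter, then at most one piece is trimmed,
and \core uses at most $4$ cut and $12$ evaluation queries.
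\end{theorem}

\begin{lemma}\label{lem:fav}
After Step~\ref{step:cases}, the piece $p$ is a favorite of $C$, and $B$ has two
favorites other than $p$, one of which is $q$.
\end{lemma}

\begin{proof}
In cases (a) and (b), both $q$ and the second piece of $B$ are favorites of $B$,
and neither is $p$. In case~(a), $p$ is the first piece of $C$ and is still
intact. In case~(b), the first piece of $C$ was trimmed at or to the left of her
mark, so it is now worth at most as much to her as her second piece $p$.

In case~(c), the pieces $p$, $q$ and the third piece of $B$ are all favorites of
$B$. The piece that both trimmers marked was trimmed at or to the right of the
mark of $C$. Hence $C$ values it at least as much as her third and fourth pieces,
and the better of the two trimmed pieces is a favorite of hers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:fav}, Step~\ref{step:last} can be carried out. Afterwards, $C$
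has $p$ and some other piece as favorites. Since only $p$ shrank, $B$ keeps her
two favorites other than $p$.

Let the chooser take any piece. Next, $C$ takes $p$ if it is available, and her
other favorite if not. Now $p$ and exactly one other piece are gone. So $B$ can
take $q$ or, if $q$ is gone, her other favorite. At this point both $p$ and $q$
are gone, and the cutter takes the last piece.

\smallskip
\noindent\emph{Counting queries.}
The cutter places three marks and cuts at all of them. Step~\ref{step:cases}
places at most three marks and cuts at no more than two. Step~\ref{step:last}
places at most one mark and cuts there. This makes at most $7$ marks and $6$
cuts, which cost at most $7$ cut queries and $18$ evaluation queries.

If a trimmer is a copy of the cutter, she plays $C$ in case~(a). She values $p$
exactly as much as the two pieces other than $p$ and $q$, so
Step~\ref{step:last} does nothing. There are then at most $4$ marks and $4$ cuts,
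which cost at most $4$ cut queries and $12$ evaluation queries.
\end{proof}

\section{The \adv Protocol}\label{sec:adv}

\adv allocates a piece $R_0$ in at most four rounds, all with the same cutter
$c$. Round $t$ runs \core on $R_{t-1}$, and its trimmings form the residue $R_t$.
Once the chooser has taken a piece, the others are handed out as in
Theorem~\ref{thm:core}. Since $R_t$ does not depend on her choice, we may prepare
the next round before she makes it.

\begin{definition}[Insignificant Piece and Gain]
The \emph{insignificant piece} $s_t$ of round $t$ is whichever of $p$ and $q$ the
cutter values less after trimming. The \emph{gain} $g_t\ge0$ is the chooser's
value for a favorite piece of round $t$, minus her value for the best piece of
that round other than $s_t$.
\end{definition}

Note that the cutter never receives $s_t$.

\begin{protocol}{\adv$(c,R_0)$}
\item Play round $1$. The chooser is any participant other than $c$ or a copy of
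$c$, and she takes a favorite. Let $A$ be the participant who receives $s_1$.
\item\label{step:zero} If $v_c(R_1)=0$, stop.
\item Prepare rounds $2$ and $3$ with $A$ as the chooser. Write
$\{2,3\}=\{k,\ell\}$ with $g_k\le g_\ell$. In round $k$, $A$ takes her best piece
other than $s_k$. In round $\ell$, she takes a favorite.
\item If $c$ does not yet dominate two participants, play round $4$, with $A$ as
the chooser taking a favorite.
\end{protocol}

\begin{lemma}\label{lem:dom}
From the end of round $t+1$ onwards, $c$ dominates the recipient of $s_t$. If at
most one piece is trimmed in round $t$, this holds from the end of round $t$
onwards.
\end{lemma}

\begin{proof}
In every round $c$ receives an untrimmed piece, which is a favorite of hers. In
round $t$ she values it above $s_t$ by $d=v_c(R_{t-1})/4-v_c(s_t)$. It therefore
suffices that the residue be worth at most $d$ to her. Trimming reduced her value
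for $s_t$ by $d$, and her value for the other one of $p,q$ by at most $d$. Thus
$v_c(R_t)\le 2d$, and $v_c(R_t)=d$ if at most one piece was trimmed. Finally,
$R_{t+1}$ lies within two of the four equal parts of $R_t$, so
$v_c(R_{t+1})\le v_c(R_t)/2\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
\emph{Envy-freeness.}
Every participant receives a favorite in every round, except possibly $A$ in
round $k$. If $g_k=0$, this is no exception. Otherwise $g_\ell\ge g_k>0$, so
$s_\ell$ is the only favorite of $A$ in round $\ell$. By taking it she gets ahead
of every other participant by at least $g_\ell$. In round $k$ she falls behind
any of them by at most $g_k\le g_\ell$. So she envies nobody overall.

\smallskip
\noindent\emph{Domination.}
If we stop in Step~\ref{step:zero}, then $c$ dominates everyone. Otherwise $s_1$
goes to $A$, while $s_k$ goes to a participant other than $A$ and $c$. By
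Lemma~\ref{lem:dom}, $c$ dominates both recipients after round $4$ at the latest.

\smallskip
\noindent\emph{Counting queries.}
Four rounds cost at most $4\cdot7=28$ cut and $4\cdot18=72$ evaluation queries.
Now suppose that $c$ has a copy. The copy is a trimmer in round $1$, so she
receives a favorite there. If we pass Step~\ref{step:zero}, then $c$ values $s_1$
strictly less than an untrimmed piece, so $A$ is not the copy. Hence the copy is
also a trimmer in rounds $2$ and $3$, and each of the first three rounds trims at
most one piece. By Lemma~\ref{lem:dom}, $c$ dominates the recipients of $s_1$ and
$s_k$ after round $3$, and round $4$ is not played. The cost is at most
$3\cdot4=12$ cut and $3\cdot12=36$ evaluation queries.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF18}
G.~Amanatidis, G.~Christodoulou, J.~Fearnley, E.~Markakis, C.-A.~Psomas, and
E.~Vakaliou. An improved envy-free cake cutting protocol for four agents. In
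\emph{Proc.\ SAGT}, 2018. arXiv:1807.00317.

\bibitem{Azi26}
H.~Aziz. A deterministic polynomial-query protocol for envy-free cake cutting.
arXiv:2611.30002, 2026.

\bibitem{AM16a}
H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free cake cutting protocol
for four agents. In \emph{Proc.\ STOC}, 2016. arXiv:1508.05143.

\bibitem{AM16b}
H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free cake cutting protocol
for any number of agents. In \emph{Proc.\ FOCS}, 2016. arXiv:1604.03655.

\bibitem{BT95}
S.~J.~Brams and A.~D.~Taylor. An envy-free cake division protocol.
\emph{American Mathematical Monthly}, 102(1):9--18, 1995.

\bibitem{BT96}
S.~J.~Brams and A.~D.~Taylor. \emph{Fair Division: From Cake-Cutting to Dispute
Resolution}. Cambridge University Press, 1996.

\bibitem{MS26}
S.~Mackenzie and M.~Suzuki. Exact envy-free cake cutting with polynomial expected
queries. arXiv:2610.28535, 2026.

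\bibitem{Pro09}
A.~D.~Procaccia. Thou shalt covet thy neighbor's cake. In \emph{Proc.\ IJCAI},
2009.

\bibitem{Pso26}
A.~Psomas. Cutting a cake for human consumption: An elementary $n$-agent cake
cutting protocol. arXiv:2610.30370, 2026.

\bibitem{RW98}
J.~Robertson and W.~Webb. \emph{Cake-Cutting Algorithms: Be Fair If You Can}.
A~K~Peters, 1998.

\bibitem{SHA16}
E.~Segal-Halevi, A.~Hassidim, and Y.~Aumann. Waste makes haste: Bounded time
algorithms for envy-free cake cutting with free disposal. \emph{ACM Transactions
on Algorithms}, 13(1), 2016. arXiv:1511.02599.

\bibitem{Woo80}
D.~R.~Woodall. Dividing a cake fairly. \emph{Journal of Mathematical Analysis and
Applications}, 78(1):233--247, 1980.

\bibitem{YB26}
Q.~Ye and Y.~Bai. Cutting down the tower: Single-exponential envy-free cake
cutting. arXiv:2609.05191, 2026.

\end{thebibliography}

\end{document}
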